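\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dto}{\overset{D}{\longrightarrow}}

\title[A Short Proof for Subgraph Count Fluctuations]{A Short Proof of the
Fluctuation Theorem for Subgraph Counts in Graphon Based Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
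\keywords{Graphons, inhomogeneous random graphs, limit theorems, subgraph counts.}
\subjclass[2020]{05C80, 60F05}

\begin{document}

\begin{abstract}
Let $X_n(H,W)$ count the copies of a fixed $k$-vertex graph $H$ in the random
graph on $n$ vertices sampled from a graphon $W$. Bhattacharya, Chatterjee, and
Janson proved that the centered count has a normal limit at scale $n^{k-1/2}$,
which is degenerate exactly when $W$ is $H$-regular. In that case they showed
that the limit at scale $n^{k-1}$ is a normal variable plus an independent
weighted series of centered chi-squared variables. Their proof applies the limit
theory of generalized $U$-statistics. We give a short, self-contained proof of
the full theorem, including the explicit constants. One second moment bound
reduces the count to a sum over vertices or over pairs of vertices. The sum over
pairs is affine in the edge indicators, which are independent given the vertex
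labels. The theorem then follows from the classical limit theorems for
independent variables and the spectral theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $W:[0,1]^2\to[0,1]$ be a \emph{graphon}, that is, a symmetric measurable
function. Such functions describe the limits of dense graphs, and each of them
defines a random graph model \cite{Lovasz,LS}. Take independent uniform variables
$U_i$ (the \emph{labels}) and $Y_{ij}$, $i<j$, on $[0,1]$, and put
\[
A_{ij}=A_{ji}:=\mathbf 1\{Y_{ij}\le W(U_i,U_j)\}.
\]
The \emph{$W$-random graph} $G(n,W)$ has vertex set $[n]:=\{1,\dots,n\}$ and edge
indicators $A_{ij}$. A constant $W$ gives the Erd\H{o}s--R\'enyi model.

Fix a simple graph $H$ with vertex set $[k]$ and automorphism group $\Aut(H)$.
The number of unlabelled copies of $H$ in $G(n,W)$ is
\begin{equation}\label{eq:X}
X_n(H,W)=\frac{1}{|\Aut(H)|}
\sum_{\substack{\pi:[k]\to[n]\\ \text{injective}}}\
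\prod_{\{a,b\}\in E(H)}A_{\pi(a)\pi(b)} .
\end{equation}
When $W\equiv p\in(0,1)$ and $H$ has an edge, this count is asymptotically normal
with fluctuations of order $n^{k-1}$ \cite{NW,Rucinski}. For general $W$, F\'eray,
M\'eliot, and Nikeghbali \cite{FMN} obtained a normal limit at the larger scale
$n^{k-1/2}$, but its variance can be zero. Hladk\'y, Pelekis, and \v{S}ileikis
\cite{HPS} settled this degenerate case for cliques by the method of moments, and
found a limit with both a normal and a chi-squared component. Bhattacharya,
Chatterjee, and Janson \cite{BCJ} then proved the corresponding theorem for every
$H$; it is stated below as Theorem~\ref{thm:main}. Joint limits for several
graphs were derived in \cite{CDB}.

The proof in \cite{BCJ} obtains the convergence from the theory of generalized
$U$-statistics of Janson and Nowicki \cite{JN}. In that theory a statistic is
split into orthogonal components indexed by all subgraphs of $K_k$. The components
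are approximated by sums of products of simpler statistics indexed by connected
graphs, and a joint central limit theorem is proved for the latter. This last step
is carried out by the method of moments in \cite[Chapter 11]{Janson}, and by
Stein's method in the work of Kaur and R\"ollin \cite{KR}. Further projection
formulas and relabelling identities are used in \cite{BCJ} to express the
resulting limit through $H$ and $W$.

In this paper we prove Theorem~\ref{thm:main} directly, without the decomposition
over subgraphs, the method of moments, or Stein's method. In the degenerate case,
a count of overlapping vertex sets shows that only conditional expectations given
\emph{two} vertices matter. Two vertices span a single potential edge, and every
function of $A_{ij}\in\{0,1\}$ is affine. Thus the centered count, divided by
$n^{k-1}$, reduces to
\begin{equation}\label{eq:idea}
\frac2n\sum_{i<j}K(U_i,U_j)
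+\frac2n\sum_{i<j}L(U_i,U_j)\bigl(A_{ij}-W(U_i,U_j)\bigr)
\end{equation}
for two explicit kernels $K$ and $L$. Given the labels, the first sum is fixed and
the second has independent terms, with an asymptotically constant total variance.
This yields the normal component and its independence at the same time.
Diagonalizing $K$ yields the chi-squared component. All the variance estimates
are instances of one bound, Lemma~\ref{lem:overlap}, and the constants in the
theorem are read off from $K$ and $L$.

The only results we quote are the law of large numbers and the multivariate
central limit theorem for i.i.d.\ variables, the theorems of L\'evy and Slutsky,
and the spectral theorem \eqref{eq:spectral}. The individual devices in the proof
are known, and their sources are given in Remark~\ref{rem:credit}. The
contribution is the route, which replaces the general theory in the proof of
Theorem~\ref{thm:main} by these elementary steps.

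\subsection{Organization}
Section~\ref{sec:result} contains the definitions and the statement of the
theorem. Section~\ref{sec:example} illustrates the argument with the edge count.
The whole proof is in Section~\ref{sec:proof}.

\section{Limit Distributions of Subgraph Counts in $W$-Random Graphs}
\label{sec:result}

The definitions in this section are those of \cite{BCJ}, with $H$ and $W$ often
dropped from the notation. The graph $H$ need not be connected. We may take $W$ to
be Borel measurable, since changing it on a null set changes nothing below.

\subsection{Preliminaries}
A loopless multigraph $F$ has \emph{homomorphism density}
\[
t(F,W):=\int_{[0,1]^{V(F)}}\prod_{\{a,b\}\in E(F)}W(x_a,x_b)
\prod_{a\in V(F)}\mathrm dx_a ,
\]
where edges are repeated according to their multiplicity. Throughout we write
\[
t:=t(H,W),\qquad \alpha:=|\Aut(H)|,\qquad X_n:=X_n(H,W).
\]
Every product in \eqref{eq:X} has mean $t$, so $\E X_n=(n)_k\,t/\alpha$, where
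$(n)_k:=n(n-1)\cdots(n-k+1)$.

\subsection{Conditional Densities and $H$-Regularity}
For $a\in[k]$, let $t_a(x)$ be the integral defining $t(H,W)$ with $x_a=x$ held
fixed instead of integrated. For $a\ne b$, define $t_{a,b}(x,y)$ in the same way
with $x_a=x$ and $x_b=y$ held fixed. Then $t_{a,b}(x,y)=t_{b,a}(y,x)$, and
\begin{equation}\label{eq:marginals}
\int_0^1t_{a,b}(x,y)\dd y=t_a(x),\qquad \int_0^1t_a(x)\dd x=t .
\end{equation}
Let $E^+(H)$ be the set of ordered pairs $(a,b)$ with $\{a,b\}\in E(H)$. For such a
pair, let $t^-_{a,b}(x,y)$ be $t_{a,b}(x,y)$ with the factor for the edge
$\{a,b\}$ omitted, so that $t_{a,b}=W\,t^-_{a,b}$.

\begin{definition}
The graphon $W$ is \emph{$H$-regular} if $\frac1k\sum_{a=1}^kt_a(x)=t$ for almost
every $x\in[0,1]$.
\end{definition}

\subsection{The 2-Point Conditional Graphon and Its Spectrum}
A bounded symmetric measurable kernel $J$ on $[0,1]^2$ defines the self-adjoint
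operator $(T_J\phi)(x):=\int_0^1J(x,y)\phi(y)\dd y$ on $L^2[0,1]$. Let
$\Spec(J)=\{\lambda_1,\lambda_2,\dots\}$ be its multiset of non-zero eigenvalues,
which may be finite or empty. By the spectral theorem for Hilbert--Schmidt
operators (see \cite[Section 7.5]{Lovasz}), there are corresponding orthonormal
eigenfunctions $\phi_\ell$ such that
\begin{equation}\label{eq:spectral}
J(x,y)=\sum_\ell\lambda_\ell\phi_\ell(x)\phi_\ell(y)\quad\text{in }L^2([0,1]^2),
\qquad \sum_\ell\lambda_\ell^2=\iint J^2<\infty .
\end{equation}

\begin{definition}
The \emph{2-point conditional graphon} and its mean value are
\[
W_H(x,y):=\frac1{2\alpha}\sum_{1\le a\ne b\le k}t_{a,b}(x,y),
\qquad d_{W_H}:=\iint W_H=\frac{k(k-1)}{2\alpha}\,t .
\]
\end{definition}

If $W$ is $H$-regular, then \eqref{eq:marginals} gives
\begin{equation}\label{eq:degree}
\int_0^1W_H(x,y)\dd y=\frac{k-1}{2\alpha}\sum_{a=1}^kt_a(x)=d_{W_H}
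\qquad\text{for a.e. }x .
\end{equation}
So the constant function is an eigenfunction, and we let $\Spec^-(W_H)$ be
$\Spec(W_H)$ with one copy of $d_{W_H}$ removed. (If $d_{W_H}=0$, then $W_H=0$
a.e., and $\Spec^-(W_H):=\emptyset$.)

\subsection{Statement of the Theorem}
The limiting variances involve three ways of gluing graphs.

\begin{definition}
Take two disjoint copies of $H$.
\begin{itemize}
\item For $a,b\in[k]$, the \emph{vertex join} $H\oplus_{a,b}H$ identifies vertex
$a$ of the first copy with vertex $b$ of the second.
\item For $(a,b),(c,d)\in E^+(H)$, the \emph{strong edge join}
$H\oplus_{(a,b),(c,d)}H$ identifies $a$ and $b$ in the first copy with $c$ and $d$,
respectively, in the second. It has one double edge.
\item The \emph{weak edge join} $H\ominus_{(a,b),(c,d)}H$ is the strong edge join
with the double edge replaced by a single edge.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Theorem 2.9]{BCJ}}]\label{thm:main}
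Let $W$ be a graphon and $H$ a simple graph on $[k]$. The following hold as
$n\to\infty$.
\begin{enumerate}
\item[(1)] For every $W$,
\[
\frac{X_n-(n)_k\,t/\alpha}{n^{k-1/2}}\dto\mathsf N(0,\tau^2_{H,W}),
\]
where
\begin{equation}\label{eq:tau}
\tau^2_{H,W}:=\frac1{\alpha^2}
\Bigl[\sum_{1\le a,b\le k}t(H\oplus_{a,b}H,W)-k^2t^2\Bigr]\ge0 .
\end{equation}
Furthermore, $\tau^2_{H,W}=0$ if and only if $W$ is $H$-regular.
\item[(2)] If $W$ is $H$-regular, then
\begin{equation}\label{eq:limit}
\frac{X_n-(n)_k\,t/\alpha}{n^{k-1}}\dto
\sigma_{H,W}Z+\sum_{\lambda\in\Spec^-(W_H)}\lambda(Z_\lambda^2-1),
\end{equation}
where $Z$ and the $Z_\lambda$ are independent standard normal variables and
\begin{equation}\label{eq:sigma}
\sigma^2_{H,W}:=\frac1{2\alpha^2}\sum_{(a,b),(c,d)\in E^+(H)}
\Bigl[t(H\ominus_{(a,b),(c,d)}H,W)-t(H\oplus_{(a,b),(c,d)}H,W)\Bigr]\ge0 .
\end{equation}
\end{enumerate}
\end{theorem}

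The terms of the series in \eqref{eq:limit} are independent and centered, with
summable variances $2\lambda^2$. Hence the series converges in $L^2$ and almost
surely.

\begin{remark}\label{rem:credit}
Counting overlaps and projecting (Lemma~\ref{lem:overlap} and
Proposition~\ref{prop:projection}) is Hoeffding's method \cite{Hoeffding}. It was
applied to subgraph counts in \cite{NW}, and it also underlies \cite{JN,BCJ}.
Lemma~\ref{lem:labels} is the classical limit theorem for degenerate
$U$-statistics of order two \cite{Gregory}, \cite[Section 5.5.2]{Serfling}; we
include the usual truncation proof.

Separating label randomness from edge randomness is also a known idea
\cite{BCL,HAO,KR}. In particular, \cite[Section 1.1]{KR} gives explicit expansions
for edges and triangles in a two-block model, whose terms at this scale have the
form \eqref{eq:idea}. For sparse graphons, where the limits are normal,
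\cite{CCCB} conditions on the labels and treats the whole conditional fluctuation
by Stein's method. Projecting before conditioning leaves us with a sum of
independent terms instead. Limits like \eqref{eq:limit} are known for averages of
exchangeable arrays with two indices \cite{DDG,Menzel}, and the conditioning step
of Lemma~\ref{lem:edges} is used for such averages in, for example, \cite{HLS}.
\end{remark}

\section{An Example}\label{sec:example}

\begin{example}(Edges)
Let $H=K_2$, so that $\alpha=2$ and $W_H=W/2$. Here the reduction to
\eqref{eq:idea} is an identity, with $K=(W-t)/2$ and $L=1/2$:
\[
X_n-\E X_n=\sum_{i<j}\bigl(W(U_i,U_j)-t\bigr)
+\sum_{i<j}\bigl(A_{ij}-W(U_i,U_j)\bigr).
\]
Suppose that $W$ has two blocks of equal size, with value $p$ inside the blocks
and $p'$ between them. Let $s_i=\pm1$ indicate the block containing $U_i$. The
first sum equals $\frac{p-p'}4\bigl[(\sum_is_i)^2-n\bigr]$. Given the labels, the
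second sum has independent terms and variance asymptotic to $\sigma^2n^2$ almost
surely, where $\sigma^2=\frac14[p(1-p)+p'(1-p')]$. Accordingly, the limit in
\eqref{eq:limit} is $\sigma Z+\frac{p-p'}4(Z_1^2-1)$. The proof below shows that,
for every $H$ and every $H$-regular $W$, the count behaves like this edge count
with suitable weights.
\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

If $k=1$, then $X_n=n$, every $W$ is $H$-regular, and both limits are $0$. So
assume $n\ge k\ge2$. Constants in $O(\cdot)$ are non-random and independent of
$n$, and $\|\cdot\|_2$ is the $L^2$ norm.

\subsection{Reduction to Vertices and Pairs}
For $S\subseteq[n]$, let $\cF_S$ be the $\sigma$-algebra generated by the $U_i$ and
$Y_{ij}$ with $i,j\in S$; thus $\cF_\emptyset$ is trivial. The generators of
$\cF_T$ that are not generators of $\cF_{S\cap T}$ are jointly independent of
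$\cF_S$. Hence
\begin{equation}\label{eq:intersection}
\E[R\mid\cF_T]=\E[R\mid\cF_{S\cap T}]\qquad\text{for every }R\in L^2(\cF_S).
\end{equation}

\begin{lemma}\label{lem:overlap}
Let $0\le r\le m\le n$. For each $m$-element set $S\subseteq[n]$, let
$R_S\in L^2(\cF_S)$ satisfy $\|R_S\|_2\le M$, and $\E[R_S\mid\cF_T]=0$ for all
$T\subseteq S$ with $|T|=r$. Then
\[
\Bigl\|\sum_SR_S\Bigr\|_2\le M\,n^{m-(r+1)/2}.
\]
\end{lemma}

\begin{proof}
If $|S\cap S'|\le r$, then $\E[R_S\mid\cF_{S'}]=\E[R_S\mid\cF_{S\cap S'}]=0$ by
\eqref{eq:intersection} and the tower property, so $\E[R_SR_{S'}]=0$. There are at
most $n^{r+1}n^{2(m-r-1)}=n^{2m-r-1}$ other pairs $(S,S')$, and each contributes
at most $M^2$ to $\E(\sum_SR_S)^2$.
\end{proof}

Grouping the maps in \eqref{eq:X} by their image, we have
\[
X_n-\E X_n=\sum_{|S|=k}f_S,\qquad
f_S:=\frac1\alpha\sum_{\substack{\pi:[k]\to S\\ \text{bijective}}}
\Bigl(\prod_{\{a,b\}\in E(H)}A_{\pi(a)\pi(b)}-t\Bigr).
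\]
The conditional expectations of $f_S$ are expressed by the bounded functions
\[
h:=\frac1\alpha\sum_{a=1}^k(t_a-t),\qquad
K:=W_H-d_{W_H},\qquad
L:=\frac1{2\alpha}\sum_{(a,b)\in E^+(H)}t^-_{a,b}.
\]
The kernels $K$ and $L$ are symmetric, and $W$ is $H$-regular exactly when $h=0$
a.e. Put
\[
\eta_{ij}:=L(U_i,U_j)\bigl(A_{ij}-W(U_i,U_j)\bigr).
\]

\begin{lemma}\label{lem:conditional}
For $T\subseteq S$ with $|T|\le2$, the variable $g_T:=\E[f_S\mid\cF_T]$ does not
depend on $S$, and
\[
g_\emptyset=0,\qquad g_{\{i\}}=(k-1)!\,h(U_i),\qquad
g_{\{i,j\}}=2(k-2)!\,\bigl(K(U_i,U_j)+\eta_{ij}\bigr).
\]
\end{lemma}

\begin{proof}
The product indexed by $\pi$ has mean $t$, so $g_\emptyset=0$. If $\pi(a)=i$, its
conditional mean given $\cF_{\{i\}}$ is $t_a(U_i)$. Each $a$ arises from $(k-1)!$
bijections, which gives $g_{\{i\}}$. If $\pi(a)=i$ and $\pi(b)=j$, its conditional
mean given $\cF_{\{i,j\}}$ is $t_{a,b}(U_i,U_j)$ when $(a,b)\notin E^+(H)$, and
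\[
A_{ij}\,t^-_{a,b}(U_i,U_j)
=t_{a,b}(U_i,U_j)+t^-_{a,b}(U_i,U_j)\bigl(A_{ij}-W(U_i,U_j)\bigr)
\]
when $(a,b)\in E^+(H)$. Each ordered pair $(a,b)$ arises from $(k-2)!$ bijections,
which gives $g_{\{i,j\}}$.
\end{proof}

\begin{prop}\label{prop:projection}
Let $r=1$, or let $r=2$ and $W$ be $H$-regular. Then
\[
\Bigl\|X_n-\E X_n-\binom{n-r}{k-r}\sum_{|T|=r}g_T\Bigr\|_2
=O\bigl(n^{k-(r+1)/2}\bigr).
\]
\end{prop}

\begin{proof}
In both cases $g_T=0$ for $|T|<r$. Let
$R_S:=f_S-\sum_{T\subseteq S,\,|T|=r}g_T$; these variables are uniformly bounded.
For $r$-element sets $T,B\subseteq S$, \eqref{eq:intersection} and the tower
property give $\E[g_T\mid\cF_B]=g_{T\cap B}$, which vanishes unless $T=B$. Hence
$\E[R_S\mid\cF_B]=g_B-g_B=0$. Each $T$ lies in $\binom{n-r}{k-r}$ sets $S$, so the
claim is Lemma~\ref{lem:overlap} with $m=k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1)}
Since $(k-r)!\binom{n-r}{k-r}\sim n^{k-r}$, Proposition~\ref{prop:projection} with
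$r=1$ gives
\[
\frac{X_n-\E X_n}{n^{k-1/2}}=\frac{1+o(1)}{\sqrt n}\sum_{i=1}^nh(U_i)+\rho_n,
\qquad\|\rho_n\|_2=O(n^{-1/2}).
\]
As $\int h=0$, the central limit theorem shows that this converges to
$\mathsf N(0,\int h^2)$. The two copies of $H$ in a vertex join share only one
vertex, so $t(H\oplus_{a,b}H,W)=\int t_at_b$. Expanding the square and using
\eqref{eq:marginals}, we get $\int h^2=\tau^2_{H,W}$. Thus $\tau^2_{H,W}\ge0$,
with equality exactly when $h=0$ a.e., that is, when $W$ is $H$-regular. \qed

\subsection{Proof of Theorem \ref{thm:main}(2)}
Let $W$ be $H$-regular, and set
\[
Q_n:=\frac2n\sum_{i<j}K(U_i,U_j),\qquad N_n:=\frac2n\sum_{i<j}\eta_{ij}.
\]
Proposition~\ref{prop:projection} with $r=2$ gives
\begin{equation}\label{eq:reduction}
\frac{X_n-\E X_n}{n^{k-1}}=\bigl(1+o(1)\bigr)(Q_n+N_n)+\rho_n',
\qquad\|\rho_n'\|_2=O(n^{-1/2}).
\end{equation}
We treat $N_n$ conditionally on $\cU$, the $\sigma$-algebra generated by all the
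labels.

\begin{lemma}\label{lem:edges}
We have $\sigma^2_{H,W}\ge0$, and for every real $\theta$,
\[
\E\bigl[e^{\ii\theta N_n}\mid\cU\bigr]\longrightarrow
e^{-\theta^2\sigma^2_{H,W}/2}\qquad\text{in }L^1 .
\]
\end{lemma}

\begin{proof}
Let $v:=L^2W(1-W)$. The weak and strong edge joins along $(a,b),(c,d)$ have
densities $\iint W\,t^-_{a,b}t^-_{c,d}$ and $\iint W^2\,t^-_{a,b}t^-_{c,d}$,
respectively. Summing their differences in \eqref{eq:sigma} gives
$\sigma^2_{H,W}=2\iint v\ge0$.

Given $\cU$, the $\eta_{ij}$ are independent and uniformly bounded, with mean $0$
and variance $v(U_i,U_j)$. For fixed $\theta$ and large $n$, Taylor's formula
therefore gives
\[
\E\bigl[e^{2\ii\theta\eta_{ij}/n}\mid\cU\bigr]
=1-\frac{2\theta^2v(U_i,U_j)}{n^2}+O(n^{-3})
=\exp\Bigl(-\frac{2\theta^2v(U_i,U_j)}{n^2}+O(n^{-3})\Bigr),
\]
uniformly in $i,j$. Multiplying over $i<j$,
\[
\E\bigl[e^{\ii\theta N_n}\mid\cU\bigr]=\exp\bigl(-\theta^2V_n/2+O(n^{-1})\bigr),
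\qquad V_n:=\frac4{n^2}\sum_{i<j}v(U_i,U_j).
\]
Now $\E V_n\to2\iint v=\sigma^2_{H,W}$, and $\|V_n-\E V_n\|_2=O(n^{-1/2})$ by
Lemma~\ref{lem:overlap} with $m=2$, $r=0$. So the asserted convergence holds in
probability, and hence in $L^1$ by boundedness.
\end{proof}

\begin{lemma}\label{lem:labels}
$Q_n\dto Q:=\sum_{\lambda\in\Spec^-(W_H)}\lambda(Z_\lambda^2-1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:degree}, $T_K$ annihilates the constants, on which $T_{W_H}$ acts as
multiplication by $d_{W_H}$. The two self-adjoint operators agree on the
orthogonal complement of the constants. Hence $\Spec(K)=\Spec^-(W_H)$, and in the
expansion \eqref{eq:spectral} of $K$ every $\phi_\ell$ has integral $0$.

Let $K_q$ be the part of this expansion with $\ell\le q$, and put
$\varepsilon_q:=\|K-K_q\|_2=(\sum_{\ell>q}\lambda_\ell^2)^{1/2}$. Define $Q_{n,q}$
like $Q_n$, with $K_q$ in place of $K$. The $\phi_\ell$ are centered and
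orthonormal, so for fixed $q$ the multivariate central limit theorem and the law
of large numbers give
\[
Q_{n,q}=\sum_{\ell\le q}\lambda_\ell
\Bigl[\Bigl(\frac1{\sqrt n}\sum_{i=1}^n\phi_\ell(U_i)\Bigr)^2
-\frac1n\sum_{i=1}^n\phi_\ell(U_i)^2\Bigr]
\dto Q^{(q)}:=\sum_{\ell\le q}\lambda_\ell(Z_{\lambda_\ell}^2-1).
\]
The kernel $K-K_q$ integrates to $0$ in each variable, so
Lemma~\ref{lem:overlap} with $m=2$, $r=1$ gives
$\|Q_n-Q_{n,q}\|_2\le2\varepsilon_q$. Also
$\|Q-Q^{(q)}\|_2=\sqrt2\,\varepsilon_q$. Therefore, for every real $\theta$,
\[
\limsup_{n\to\infty}\bigl|\E e^{\ii\theta Q_n}-\E e^{\ii\theta Q}\bigr|
\le4|\theta|\varepsilon_q ,
\]
and $\varepsilon_q\to0$ as $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Since $Q_n$ is $\cU$-measurable, Lemmas~\ref{lem:edges} and~\ref{lem:labels} give
\[
\E e^{\ii\theta(Q_n+N_n)}
=\E\Bigl[e^{\ii\theta Q_n}\,\E\bigl[e^{\ii\theta N_n}\mid\cU\bigr]\Bigr]
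=e^{-\theta^2\sigma^2_{H,W}/2}\,\E e^{\ii\theta Q_n}+o(1)
\longrightarrow e^{-\theta^2\sigma^2_{H,W}/2}\,\E e^{\ii\theta Q}.
\]
The limit is the characteristic function of $\sigma_{H,W}Z+Q$, with $Z$ standard
normal and independent of $Q$. L\'evy's continuity theorem, \eqref{eq:reduction},
and Slutsky's theorem now yield \eqref{eq:limit}.
\end{proof}

\end{document}
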